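\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\clsp}{\overline{span}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bpp}{B_P\rtimes_{\tau,X}P}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Zz}{\mathcal Z}

\begin{document}
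\title[Faithful representations of product systems]
{Faithful representations and amenability for discrete product systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a product system of Hilbert bimodules over a left-cancellative monoid $P$. With no further hypothesis on $X$ or $P$, we characterize the faithful representations of the $C^*$-algebra generated by the Fock representation. We also remove compact alignment from Fowler's theorem on $\bpp$. When $P$ embeds in a group, our condition characterizes the faithful representations of the universal Toeplitz algebra of every $X$ if and only if the full semigroup $C^*$-algebra of $P$ is nuclear. Nuclearity cannot be weakened to amenability in Nica's sense: we construct an amenable quasi-lattice ordered group whose $C^*$-algebra is not nuclear. This settles a question of Laca and Raeburn.
\end{abstract}

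\maketitle

\section*{Introduction}

Suppose $X$ is a product system of Hilbert bimodules over a monoid $P$, with coefficient algebra $A$. The creation operators on its Fock module generate a $C^*$-algebra $\Tt_\lambda(X)$, and one would like to recognize the representations of $X$ which generate a copy of this algebra. The basic result is due to Fowler \cite[Theorem~7.2]{fowler}, who built on \cite{lacarae,fowrae}. He assumes that $P$ is the positive cone of a quasi-lattice ordered group, that $X$ is compactly aligned with essential fibers, and that the system $(B_P,P,\tau,X)$ is amenable. He then characterizes the faithful representations of a crossed product $\bpp$, which contains the Nica-Toeplitz algebra of $X$ and may be larger.

Fletcher \cite{fletcher} revisited this theorem for the Nica-Toeplitz algebra, and Kwa\'sniewski and Larsen \cite{kl} extended it to compactly aligned systems over right LCM monoids with an aperiodicity condition on the units. For the Nica-Toeplitz algebra itself, Fowler's condition is not necessary. Kwa\'sniewski and Larsen isolate a necessary condition, {\em Toeplitz covariance}, and prove it sufficient under further hypotheses, such as compactness of the left actions. For general submonoids of groups, Li \cite[Corollary~5.7.3]{cely} and Laca and Sehnem \cite[Theorem~5.1]{ls} characterized faithfulness for the trivial system $X_s=\mathbb C$. Covariance for general systems over such monoids is studied in \cite{dkkll,kp,kls}.

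Our first aim is a criterion which needs none of these hypotheses. Theorem~\ref{thm:faithful} applies to every product system over every left-cancellative monoid, and assumes neither covariance nor a gauge action. When $P$ has no nontrivial units, it says that a representation of $\Tt_\lambda(X)$ is faithful if and only if no nonzero element of $A$ is carried into a certain left ideal.

Our second aim is to decide when the amenability hypothesis can be dropped. For a submonoid $P$ of a group, every product system over $P$ is amenable if and only if Li's algebra $C^*(P)$ is nuclear (Theorem~\ref{thm:amenable}). For compactly aligned systems over quasi-lattice orders, the sufficiency is closely related to the groupoid model of Rennie, Robertson and Sims \cite{rrs}.

One might hope that amenability of $(G,P)$ in the sense of Nica \cite{nica} is already enough. By Corollary~\ref{cor:qlo}, this amounts to asking whether every amenable quasi-lattice ordered group has a nuclear $C^*$-algebra. That question goes back to Laca and Raeburn \cite{lacarae} and is recorded as open in \cite{dl}. The answer is positive when $G$ is exact \cite{bfs}. Theorem~\ref{thm:example} shows that in general it is negative.

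We fix our conventions in Section~\ref{sec:prelim} and prove the faithfulness criterion in Section~\ref{sec:faithful}. In Section~\ref{sec:system} we prove Fowler's theorem without compact alignment, and in Section~\ref{sec:amenable} we treat amenability. The last two sections contain the counterexample. In Section~\ref{sec:words} we construct a group whose Cayley graph contains a suitable sequence of graphs, and in Section~\ref{sec:example} we build a quasi-lattice order from it.

\section{Preliminaries}\label{sec:prelim}

Let $P$ be a left-cancellative monoid with identity $e$ and group of units $P^*$. As in \cite{dkkll,kp}, a {\em product system\/} over $P$ is a family of closed subspaces $X_s$ of a $C^*$-algebra such that $A:=X_e$ is a $C^*$-subalgebra and
\[
X_sX_t\subseteq X_{st},\qquad X_s^*X_{st}\subseteq X_t\qquad\text{for $s,t\in P$.}
\]
We write $X$ for the disjoint union of the fibers, and $p(x)=s$ when $x\in X_s$. A {\em Toeplitz representation\/} is a multiplicative map $\psi$ of $X$ into a $C^*$-algebra which is linear on fibers, is a $*$-homomorphism on $A$, and satisfies $\psi(x)^*\psi(y)=\psi(x^*y)$ whenever $p(y)\in p(x)P$. It generates a $C^*$-algebra $C^*(\psi)$.

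The {\em Fock representation\/} $l$ acts on $F(X)=\bigoplus_sX_s$ by $l(x)y=xy$. We have $l(x)^*y=x^*y$ if $p(y)\in p(x)P$, and $l(x)^*y=0$ otherwise. Put $\Tt_\lambda(X):=C^*(l)$. The product systems of \cite{fowler} are of the above form once they are identified with their images under $l$, and the two notions of Toeplitz representation then agree.

If $w$ is a polynomial without constant term in the symbols $x$ and $x^*$, we write $w(\psi)$ for its value in $C^*(\psi)$. We say that $\psi$ {\em dominates\/} $\psi'$ if $\norm{w(\psi')}\le\norm{w(\psi)}$ for all $w$. Equivalently, $\psi(x)\mapsto\psi'(x)$ extends to a homomorphism of $C^*(\psi)$.

Now suppose $P$ is a submonoid of a group $G$. Then polynomials are graded by $G$. Since $w_e(l)$ is the diagonal part of $w(l)$, we have $\norm{w_e(l)}\le\norm{w(l)}$. Following \cite{dkkll,kls}, we call $\psi$ {\em Fock covariant\/} if $\norm{w(\psi)}\le\norm{w(l)}$ for all $w$ of degree $e$, and write $\Tt_u(X)$ for the universal $C^*$-algebra for such representations. We call $X$ {\em amenable\/} if $\Tt_u(X)\to\Tt_\lambda(X)$ is injective. For compactly aligned systems over quasi-lattice orders, $\Tt_u(X)$ is the Nica-Toeplitz algebra \cite[Proposition~4.3]{dkkll}.

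We shall use Fell's absorption principle in the following form.

\begin{lemma}\label{lem:fell}
Let $\Aa$ be a $*$-algebra graded by $G$, and let $\pi$ and $\rho$ be representations of $\Aa$ with $\norm{\pi(w_e)}\le\norm{\rho(w_e)}\le\norm{\rho(w)}$ for all $w$. Then $\pi^\lambda(w):=\sum_g\pi(w_g)\otimes\lambda_g$ satisfies $\norm{\pi^\lambda(w)}\le\norm{\rho(w)}$.
\end{lemma}

\begin{proof}
Suppose $\rho(w_n)\to0$ and $\pi^\lambda(w_n)\to b$. Slicing by the canonical trace of $C^*_r(G)$ is faithful, and it sends $b^*b$ to $\lim\pi((w_n^*w_n)_e)=0$. Hence $b=0$. The projection of the closure of $(\pi^\lambda\oplus\rho)(\Aa)$ onto its second summand is therefore injective, and so isometric.
\end{proof}

\section{Faithful representations}\label{sec:faithful}

For a Toeplitz representation $\psi$, let $N_\psi$ be the closed left ideal of $C^*(\psi)$ generated by the elements
\begin{equation}\label{eq:annihilators}
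\psi(x)^*\psi(y),\qquad p(y)\notin p(x)P.
\end{equation}

\begin{theorem}\label{thm:faithful}
Let $X$ be a product system over a left-cancellative monoid $P$. A Toeplitz representation $\psi$ dominates the Fock representation if and only if
\begin{equation}\label{eq:criterion}
\norm{x_e}\le\Bigl\lVert\sum_{u\in P^*}\psi(x_u)+n\Bigr\rVert
\end{equation}
for every finitely supported family $x_u\in X_u$ and every $n\in N_\psi$. If $P^*=\{e\}$, this condition is equivalent to
\begin{equation}\label{eq:criterion2}
\psi(a)\notin N_\psi\qquad\text{for every nonzero $a\in A$.}
\end{equation}
In particular, a representation $\sigma$ of $\Tt_\lambda(X)$ is faithful if and only if $\sigma\circ l$ satisfies \eqref{eq:criterion}.
\end{theorem}

\begin{proof}[Proof of necessity of \eqref{eq:criterion}]
Every element of $N_l$ vanishes on the summand $X_e$ of $F(X)$. So the compression of $\sum l(x_u)+n$ to $X_e$ is left multiplication by $x_e$, and $l$ satisfies \eqref{eq:criterion}. A homomorphism $C^*(\psi)\to C^*(l)$ is contractive and carries $N_\psi$ into $N_l$.
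\end{proof}

For the converse we look for a wandering vector, as in the Wold decomposition of \cite{ms}. There may be none in a given representation, so we produce one from a state.

\begin{lemma}\label{lem:vacuum}
Let $\psi:X\to B$ be a Toeplitz representation. Let $N$ be a closed left ideal of $B$ which contains the elements \eqref{eq:annihilators}, and suppose \eqref{eq:criterion} holds for all $n\in N$. Let $\phi$ be a state of $A$, with cyclic vector $\xi_\phi\in\Hh_\phi$. Then there are a representation $\sigma$ of $B$, a vector $\xi$ with $\sigma(N)\xi=0$, and an isometry
\[
U:F(X)\otimes_A\Hh_\phi\to\Hh_\sigma,\qquad U(y\otimes\xi_\phi)=\sigma(\psi(y))\xi,
\]
such that $\sigma(w(\psi))U=U(w(l)\otimes1)$ for every polynomial $w$.
\end{lemma}

\begin{proof}
By \eqref{eq:criterion}, $\sum\psi(x_u)+n\mapsto\phi(x_e)$ is a well-defined contractive functional. Extend it to a contractive functional $\omega$ on the unitization of $B$. Let $(a_i)$ be an approximate identity for $A$, and put $b_i=\psi(a_i)$. Since $\norm{b_i+z(1-b_i)}\le1$ for $|z|=1$, we have $|\omega(b_i)|+|\omega(1-b_i)|\le1$. As $\omega(b_i)\to1$, it follows that $\omega(1)=1$, so $\omega$ is a state. Let $(\sigma,\xi)$ be its GNS representation. If $n\in N$ then $n^*n\in N$, and so $\sigma(n)\xi=0$.

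Let $x\in X_s$ and $y\in X_t$. If $t\notin sP$ or $s\notin tP$, then $\omega(\psi(x)^*\psi(y))=0$. Otherwise $t=su$ with $u\in P^*$, and $\omega(\psi(x)^*\psi(y))=\omega(\psi(x^*y))$. This is $\phi(x^*y)$ if $u=e$, and zero if not. Hence $U$ is an isometry, and it clearly intertwines $l(x)\otimes1$ with $\sigma(\psi(x))$. It also intertwines their adjoints, because $\sigma(\psi(x)^*\psi(y))\xi$ is $\sigma(\psi(x^*y))\xi$ when $t\in sP$ and is zero otherwise.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:faithful}]
If \eqref{eq:criterion} holds, the Lemma gives $\norm{w(l)\otimes1}\le\norm{w(\psi)}$ for every state $\phi$. The supremum of the left side over $\phi$ is $\norm{w(l)}$.

Suppose $P^*=\{e\}$. Clearly \eqref{eq:criterion} implies \eqref{eq:criterion2}. Conversely, let $Q$ be the projection onto the common kernel of $N_\psi$ in the universal representation of $C^*(\psi)$, so that $N_\psi=\{b\in C^*(\psi):bQ=0\}$. Since $\psi(x)^*\psi(y)\psi(a)=\psi(x)^*\psi(ya)$, the range of $Q$ is invariant under $\psi(A)$. Thus $a\mapsto\psi(a)Q$ is a $*$-homomorphism, and \eqref{eq:criterion2} says that it is injective. Hence $\norm{\psi(a)+n}\ge\norm{\psi(a)Q}=\norm a$.
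\end{proof}

Our first Corollary extends \cite[Theorem~5.1]{ls}. If $P$ embeds in a group and has trivial units, it shows that every representation which is faithful on the fixed-point algebra is faithful.

\begin{cor}
A representation of $\Tt_\lambda(X)$ is faithful if and only if it is faithful on the $C^*$-subalgebra generated by the spaces $l(X_u)$, $u\in P^*$, and the elements $l(y)^*l(x)l(x)^*l(y)$ with $p(y)\notin p(x)P$.
\end{cor}

\begin{proof}
Suppose $\sigma$ is faithful on this subalgebra. Let $b=\sum l(x_u)$, and let $n=\sum_jc_jn_j$ be a finite sum in which each $n_j$ is one of the generators \eqref{eq:annihilators} of $N_l$. Put $r_t=(1+t\sum n_j^*n_j)^{-1}$. Then $nr_t\to0$ as $t\to\infty$. Also $br_t$ lies in the subalgebra, and $r_t$ is the identity on $X_e$. Therefore
\[
\norm{\sigma(b+n)}\ge\limsup\norm{\sigma(br_t)}=\limsup\norm{br_t}\ge\norm{x_e}.\qedhere
\]
\end{proof}

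The second shows that Toeplitz covariance is sufficient whatever the left actions may be.

\begin{cor}
Let $X$ be a compactly aligned product system, in the sense of \cite{fowler,kl}, over a right LCM monoid with trivial units. A Nica-covariant representation $\psi$ dominates $l$ if and only if no nonzero $a\in A$ has $\psi(a)$ in
\[
I_\psi:=\clsp\{\psi(x)\psi(y)^*:p(x)=p(y)\ne e\}.
\]
\end{cor}

\begin{proof}
The condition is necessary because $I_l$ vanishes on $X_e$. For the converse, write $\psi^{(s)}$ for the representation of $\Kk(X_s)$ associated with $\psi$. By Nica covariance $I_\psi$ is a $C^*$-algebra, and $\psi(A)I_\psi\subseteq I_\psi$. Let $n=\psi(x)^*\psi(y)$, where $x\in X_s$, $y\in X_t$ and $t\notin sP$. Write $y=Ty'$ with $T\in\Kk(X_t)$. If $sP\cap tP=\emptyset$, then $n=0$. Otherwise $sP\cap tP=tqP$ with $q\ne e$, and Nica covariance gives
\[
n^*n\in\psi(y')^*\psi^{(tq)}(\Kk(X_{tq}))\psi(y')\subseteq\psi^{(q)}(\Kk(X_q))\subseteq I_\psi.
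\]
So an approximate identity $(e_i)$ for $I_\psi$ is a right approximate identity for $N_\psi$. If $\psi(a)\in N_\psi$, then $\psi(a)=\lim\psi(a)e_i\in I_\psi$. Hence \eqref{eq:criterion2} holds.
\end{proof}

\section{The system $(B_P,P,\tau,X)$}\label{sec:system}

In this section $(G,P)$ is quasi-lattice ordered, and $X$ is a product system of essential bimodules in the sense of \cite{fowler}. We do not assume that $X$ is compactly aligned.

Recall from \cite[Sections 5--7]{fowler} that $B_P$ is the closed span of the characteristic functions $1_s$ of the sets $sP$; we put $1_\infty=0$. A nondegenerate Toeplitz representation $\psi$ on $\Hh$ is {\em Nica covariant\/} if the projections $L^\psi(1_s)$ onto $\clsp\psi(X_s)\Hh$ define a representation of $B_P$. In that case
\begin{equation}\label{eq:handy}
L^\psi(1_t)\psi(x)=\psi(x)L^\psi(1_{s^{-1}(s\vee t)})\qquad\text{for $x\in X_s$}
\end{equation}
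by \cite[Lemma~5.11]{fowler}. The algebra $\bpp$ is universal for the pairs $(L^\psi,\psi)$. The system is {\em amenable\/} if the expectation $E_\delta$ onto the elements of degree $e$ is faithful. Let $\Phi$ be the representation of $\bpp$ on $F(X)$ given by $l$ and the projections onto $\bigoplus_{r\ge s}X_r$. It is weakly equivalent to the representation $L^\Psi\times\Psi$ induced from a faithful representation of $A$.

\begin{theorem}\label{thm:fowler}
\textup{(1)} Let $\psi$ be Nica covariant. Then $\ker(L^\psi\times\psi)\subseteq\ker\Phi$ if and only if
\begin{equation}\label{eq:fowler}
a\mapsto\psi(a)\prod_{k=1}^n\bigl(1-L^\psi(1_{s_k})\bigr)\text{ is faithful on $A$ for all $s_1,\dots,s_n\ne e$.}
\end{equation}

\textup{(2)} $\ker\Phi=\{b:E_\delta(b^*b)=0\}$.

\noindent Hence \eqref{eq:fowler} characterizes the faithful representations $L^\psi\times\psi$ precisely when the system is amenable.
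\end{theorem}

\begin{proof}
Write $L=L^\psi$.

(1) Necessity follows by compressing to $X_e$. Conversely, let $N$ be the closed left ideal of $B:=C^*(L(B_P)\cup\psi(X))$ generated by the $L(1_s)$ with $s\ne e$. Multiplying on the right by the products in \eqref{eq:fowler} shows that $\norm{\psi(a)+n}\ge\norm a$ for $n\in N$. If $p(y)\notin sP$, then $L(1_s)\psi(y)\in N$ by \eqref{eq:handy}. Since $\psi(x)^*=\psi(x)^*L(1_{p(x)})$, the ideal $N$ contains the elements \eqref{eq:annihilators}, and Lemma~\ref{lem:vacuum} applies. The projection $\sigma(L(1_s))$ fixes $\sigma(\psi(y))\xi$ if $p(y)\ge s$ and kills it otherwise. So $U$ intertwines these projections as well, and $\norm{\Phi(b)}\le\norm{L\times\psi(b)}$ for all $b$.

(2) The operator $\Phi(E_\delta(b))$ is the diagonal part of $\Phi(b)$, and taking diagonal parts is faithful. It therefore suffices to show that $\Phi$ is isometric in degree $e$. We follow \cite[Lemma~7.4]{fowler}, but use all adjointable operators, as in \cite{kl}.

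Let $U_s:X_s\otimes_A\Hh\to\Hh$ be the isometry $x\otimes h\mapsto\psi(x)h$. For $T\in\Ll(X_t,X_s)$ put $\rho_{s,t}(T)=U_s(T\otimes1)U_t^*$. Checking on vectors $\psi(y)\psi(z)h$ and taking adjoints gives
\[
\rho_{s,t}(T)L(1_{tr})=\rho_{sr,tr}(T\otimes1)=L(1_{sr})\rho_{s,t}(T).
\]
Hence $\rho_{s,t}(S)\rho_{q,r}(T)$ is zero if $k:=t\vee q$ is infinite, and otherwise equals $\rho_{st^{-1}k,\,rq^{-1}k}((S\otimes1)(T\otimes1))$. Both $\psi(x)$ and $L(1_s)$ have the form $\rho_{s,t}(T)$. So each polynomial of degree $e$ in these generators takes the value
\[
Z=\sum_{s\in F}\rho_{s,s}(T_s),
\]
where the finite set $F$ and the operators $T_s$ do not depend on $\psi$. Moreover $Z$ commutes with $L(B_P)$.

Let $Q$ be a minimal projection in the algebra generated by $1$ and $\{1_s:s\in F\}$, and let $c$ be the least upper bound in $P$ of $\{s\in F:Q\le1_s\}$. Then $ZL(Q)=\rho_{c,c}(T)L(Q)$, where $T=\sum_{s\le c}T_s\otimes1$. This $T$ is the operator by which the polynomial acts on the summand $X_c$ of $F(X)$. Thus $\norm Z$ is at most the norm of the polynomial on $F(X)$.

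For the last assertion, note that $\Psi$ satisfies \eqref{eq:fowler}.
\end{proof}

\section{Amenability}\label{sec:amenable}

Let $P$ be a submonoid of a group $G$. For $Y\subseteq P$ put $s^{-1}Y=\{r\in P:sr\in Y\}$. The {\em constructible ideals\/} form the smallest family $\Jj$ which contains $P$ and $\emptyset$ and is closed under $Y\mapsto sY$ and $Y\mapsto s^{-1}Y$. This family is closed under intersections.

We write $C^*(P)$ for Li's full semigroup $C^*$-algebra, that is, the full $C^*$-algebra of the left inverse hull of $P$ \cite[Chapter~5]{cely}. It is generated by isometries $v_s$. Its diagonal $D$ is universal for projections $e_Y$, $Y\in\Jj$, with $e_P=1$, $e_\emptyset=0$ and $e_Ye_Z=e_{Y\cap Z}$. We can regard $e_Y$ as the function on $\Jj\setminus\{\emptyset\}$ which is $1$ at $Z$ if $Z\subseteq Y$ and $0$ otherwise. The diagonal of $C^*_\lambda(P)$ is $D_\lambda=\clsp\{1_Y\}\subseteq\ell^\infty(P)$. On both diagonals there are unital endomorphisms $\beta_s$ induced by $Y\mapsto s^{-1}Y$. In a quasi-lattice order $D=D_\lambda=B_P$, and $C^*(P)$ is Nica's algebra $C^*(G,P)$.

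\begin{theorem}\label{thm:amenable}
For a submonoid $P$ of a group, the following are equivalent.

\textup{(1)} $C^*(P)$ is nuclear.

\textup{(2)} Every product system over $P$ is amenable.

\textup{(3)} For every product system $X$ over $P$, condition \eqref{eq:criterion} characterizes the faithful representations of $\Tt_u(X)$.
\end{theorem}

Conditions (2) and (3) are equivalent by Theorem~\ref{thm:faithful}. For the rest, let $D'$ be $D$ or $D_\lambda$. By {\em approximate means\/} in $D'$ we mean a net of finitely supported functions $m_i:G\to D'_+$ such that $\sum_gm_i(g)=1$ and
\[
\epsilon_i(s):=\Bigl\lVert\sum_g|\beta_s(m_i(sg))-m_i(g)|\Bigr\rVert\to0\qquad\text{for every $s\in P$.}
\]

\begin{lemma}\label{lem:intertwine}
Let $(m_i)$ be approximate means in $D'$. Let $\psi$ be a Toeplitz representation on $\Hh$, and let $z:D'\to B(\Hh)$ be a unital $*$-homomorphism such that
\begin{equation}\label{eq:z}
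z(d)\psi(x)=\psi(x)z(\beta_{p(x)}(d)).
\end{equation}
Then the isometries $T_ih:=\sum_gz(m_i(g)^{1/2})h\otimes\delta_g$ satisfy $T_i^*w(\psi^\lambda)T_i\to w(\psi)$ in norm for every $w$, where $\psi^\lambda(x)=\psi(x)\otimes\lambda_{p(x)}$. The same holds for polynomials which also involve $z(D')$, taken with degree $e$.
\end{lemma}

\begin{proof}
Let $x\in X_s$, and put $d_g=\beta_s(m_i(sg))^{1/2}-m_i(g)^{1/2}$. By \eqref{eq:z} and its adjoint,
\begin{align*}
(T_i\psi(x)-\psi^\lambda(x)T_i)h&=\textstyle\sum_g\psi(x)z(d_g)h\otimes\delta_{sg},\\
(\psi^\lambda(x)^*T_i-T_i\psi(x)^*)h&=\textstyle\sum_gz(d_g)\psi(x)^*h\otimes\delta_g.
\end{align*}
Both operators have norm at most $\norm x\epsilon_i(s)^{1/2}$, and $T_i$ intertwines $z(d)$ with $z(d)\otimes1$. The claim follows by induction on the length of a monomial.
\end{proof}

The next Lemma restates known results.

\begin{lemma}\label{lem:means}
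$C^*(P)$ is nuclear if and only if there are approximate means in $D$. The same holds for $C^*_\lambda(P)$ and $D_\lambda$.
\end{lemma}

\begin{proof}
These algebras are the full and the reduced $C^*$-algebra of the groupoid of a partial action of $G$ on the spectrum of $D$ and of $D_\lambda$, respectively. In each case $s\in P$ acts everywhere, by $\chi\mapsto\chi\circ\beta_s$; see \cite[Chapter~5]{cely} and \cite[Section~4]{ls}. Nuclearity makes the groupoid amenable \cite[Theorem~5.6.18]{bo}. If $\mu_i$ are compactly supported functions which witness amenability, normalized on source fibers, then $m_i(g)(\chi):=\mu_i(g^{-1},\chi)$ gives approximate means.

Conversely, apply Lemma~\ref{lem:intertwine} to the generating isometries. We get $\sum_hm_i(gh)^{1/2}\,b\,m_i(h)^{1/2}\to b$ for $b$ of degree $g$. This is Exel's approximation property for a Fell bundle whose unit fiber is commutative, and it implies nuclearity \cite[Proposition~25.10]{exel}.
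\end{proof}

\begin{proof}[Proof that \textup{(1)} implies \textup{(2)}]
Let $\psi$ be Fock covariant and nondegenerate on $\Hh$. Let $B_e$ be the degree-$e$ part of $\Tt_\lambda(X)$, and let $\pi$ be the representation of $B_e$ determined by $\psi$; it is nondegenerate. For $Y\in\Jj$, the projection $1_Y$ of $F(X)$ onto $\bigoplus_{r\in Y}X_r$ commutes with $B_e$. Hence
\[
J_Y:=\{b\in B_e:b=b1_Y\}
\]
is an ideal of $B_e$, and $J_Y\cap J_Z=J_{Y\cap Z}$. The projections $z_Y$ onto $\clsp\pi(J_Y)\Hh$ therefore satisfy $z_Yz_Z=z_{Y\cap Z}$, and they define a unital representation $z$ of $D$.

For $x\in X_s$ we have $1_Yl(x)=l(x)1_{s^{-1}Y}$. So $l(x)J_{s^{-1}Y}l(x)^*\subseteq J_Y$ and $l(x)^*J_Yl(x)\subseteq J_{s^{-1}Y}$. These two inclusions give, respectively,
\[
\psi(x)z_{s^{-1}Y}=z_Y\psi(x)z_{s^{-1}Y}=z_Y\psi(x).
\]
Thus \eqref{eq:z} holds. By Lemmas~\ref{lem:means} and \ref{lem:intertwine}, $\psi^\lambda$ dominates $\psi$. By Lemma~\ref{lem:fell}, $l$ dominates $\psi^\lambda$.
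\end{proof}

\begin{proof}[Proof that \textup{(2)} implies \textup{(1)}]
We use a discrete analogue of Arveson's exponential product systems. In the wreath product $\ZZ\wr G$, where $(f,s)(f',t)=(f+sf',st)$, consider the submonoid
\[
\Lambda=\{(f,s):s\in P,\ \supp f\subseteq P\setminus sP\}.
\]
Since $P\setminus stP=(P\setminus sP)\sqcup s(P\setminus tP)$, each $(f,st)\in\Lambda$ factors uniquely as $(f_1,s)(f_2,t)$. For fixed $s$ the isometries $\lambda_{(f,s)}$ on $\ell^2(\Lambda)$ have orthogonal ranges. Their closed spans $X_s$ form a product system of Hilbert spaces, and $\Tt_\lambda(X)=C^*_\lambda(\Lambda)$.

The compact dual of $\ZZ^{(G)}$ acts on the degree-$e$ part $B_e$ through the unitaries $\delta_{(f,r)}\mapsto\gamma(f)\delta_{(f,r)}$. The fixed-point algebra $D_\lambda(\Lambda)$ is commutative, so $B_e$ is nuclear \cite[Theorem~4.5.2]{bo}. For any unital $C^*$-algebra $C$, the system $X\otimes C$ has Fock algebra $C^*_\lambda(\Lambda)\otimes_{\min}C$. Its canonical representation in $C^*_\lambda(\Lambda)\otimes_{\max}C$ is Fock covariant, because $B_e\odot C$ has only one $C^*$-norm. By (2), the two tensor products agree. So $C^*_\lambda(\Lambda)$ is nuclear, and there are approximate means in $D_\lambda(\Lambda)$.

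For nonempty $Y\in\Jj$ and finitely supported $h:P\setminus Y\to\ZZ$, put
\[
[h,Y]=\{(f,r)\in\Lambda:r\in Y,\ f|_{P\setminus Y}=h\}.
\]
Then $\Lambda=[0,P]$ and $(f,s)[h,Y]=[f+sh,sY]$. The set $(f,s)^{-1}[h,Y]$ is empty unless $s^{-1}Y\ne\emptyset$ and $f=h$ on $P\setminus(Y\cup sP)$, in which case it is $[h(s\,\cdot),s^{-1}Y]$. So every nonempty constructible ideal of $\Lambda$ has the form $[h,Y]$.

We claim that there is a unital homomorphism $\kappa:D_\lambda(\Lambda)\to D$ which sends $1_{[h,Y]}$ to $e_Y$ if $h=0$, and to $0$ otherwise. It suffices, given a nonempty $Z\in\Jj$ and finitely many sets $[h_j,Y_j]$, to find a point of $\Lambda$ which lies in $[h_j,Y_j]$ exactly when $h_j=0$ and $Z\subseteq Y_j$. Fix $r\in Z$. For each $j$ with $r\in Y_j$ and $Z\not\subseteq Y_j$, choose $q_j\in Z\setminus Y_j$; then $q_j\notin rP$. Let $f$ vanish except at the $q_j$, where it exceeds $0$ and all values of all the $h_k$. Then $(f,r)$ is such a point.

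The formula for preimages gives $\kappa\circ\beta_{(0,s)}=\beta_s\circ\kappa$. Pushing the approximate means forward along $\ZZ\wr G\to G$ and applying $\kappa$ gives approximate means in $D$.
\end{proof}

\begin{cor}\label{cor:qlo}
Let $(G,P)$ be quasi-lattice ordered. If $C^*(G,P)$ is nuclear, then for every product system $X$ of essential bimodules, $L^\psi\times\psi$ is faithful on $\bpp$ if and only if $\psi$ satisfies \eqref{eq:fowler}. If $C^*(G,P)$ is not nuclear, this equivalence fails for a trivial system $X_s=A$ with $A$ separable and unital.
\end{cor}

\begin{proof}
If $C^*(G,P)$ is nuclear, then \eqref{eq:handy} lets us apply Lemma~\ref{lem:intertwine} with $z=L^\psi$. Together with Lemma~\ref{lem:fell} and Theorem~\ref{thm:fowler}(2), this shows that $\Phi$ is faithful, and Theorem~\ref{thm:fowler}(1) applies. For a trivial system, $\Phi$ is the canonical map $C^*(G,P)\otimes_{\max}A\to C^*_\lambda(P)\otimes_{\min}A$. If this is injective for all separable unital $A$, then $C^*(G,P)$ is nuclear.
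\end{proof}

\section{Legal words}\label{sec:words}

Willett \cite{willett} constructed a nonamenable groupoid whose full and reduced $C^*$-algebras agree by including in it enough finite-dimensional representations to recover the full norm; see also \cite{afs}. We carry out this idea inside a Cayley graph. The resulting group contains graphs of large girth, as do the groups of Gromov and Osajda \cite{osajda}. However, the labellings of our graphs are dictated by norm estimates and need not satisfy a small cancellation condition.

Let $\FF$ be the free group on $512$ generators, and call the generators and their inverses {\em letters}. Let $\Rr$ be a set of reduced words which is closed under inversion. A word is {\em $\Rr$-legal\/} if it is reduced and has no subword in $\Rr$. Each oriented edge of a graph will be labelled by a letter, and the opposite edge by the inverse letter. An {\em $\Rr$-graph\/} is a graph with all degrees at most $3$ in which every non-backtracking path reads an $\Rr$-legal word.

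If a word $w$ can be read from a vertex $y$, we write $yw$ for the endpoint. Given a set $M$ of {\em marked\/} vertices in a graph $\Theta$, define $u_w$ on $\ell^2(M)$ by
\begin{equation}\label{eq:uw}
(u_wf)(y)=\begin{cases}f(yw)&\text{if $w$ can be read from $y$ and $yw\in M$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
For a polynomial $a$ in the symbols $u_w$, $w\in\FF$, write $\norm a_{\Theta,M}$ for the resulting norm.

Let $\Zz(\Rr)$ be the locally compact $\FF$-space of nonempty subsets of $\FF$ whose convex hull in the Cayley tree is an $\Rr$-graph. Let $q$ be the characteristic function of $\{\omega:e\in\omega\}$. Write $\norm a_\Rr$ for the norm of $a$ in the full crossed product $C_0(\Zz(\Rr))\rtimes\FF$, with $u_w=qU_wq$ and $U_w$ the canonical unitaries.

\begin{prop}\label{prop:group}
There are a set $\Rr$, a torsion-free quotient $\Gamma$ of $\FF$, and connected subgraphs $Y_n$ of the Cayley graph of $\Gamma$ with marked sets $M_n$, having the following properties.

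\textup{(1)} $Y_n$ is invariant under an amenable subgroup $\Gamma_n$, and $\Gamma_n\backslash Y_n$ is finite.

\textup{(2)} $Y_n$ has degrees at most $3$ and girth greater than $2n$, and its non-backtracking paths of length at most $n$ read $\Rr$-legal words. If $n$ is even, $Y_n$ is $3$-regular.

\textup{(3)} Each $g\in\Gamma$ is the value of at most one $\Rr$-legal word $w(g)$. For all sufficiently large $n$, depending on $g$, if $x$ and $xg$ are vertices of $Y_n$, then $w(g)$ exists and can be read in $Y_n$ from $x$.

\textup{(4)} $\norm a_\Rr\le\limsup_n\norm a_{Y_n,M_n}$ for every $a$ with coefficients in $\mathbb Q+i\mathbb Q$.
\end{prop}

We begin with two sources of finite graphs. The first is a variant of the approximation of representations of free groups by finite permutation representations \cite{lubsh}.

\begin{lemma}\label{lem:models}
If $\Rr$ is finite, then $\norm a_\Rr\le\sup\norm a_{\Theta,M}$, where the supremum is over finite connected marked $\Rr$-graphs.
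\end{lemma}

\begin{proof}
Let $(\pi,U)$ be a covariant representation on a separable Hilbert space, and let $\xi$ be a unit vector in the range of $\pi(q)$. We approximate $\langle a^*a\xi,\xi\rangle$.

After infinite amplification, $\pi$ acts on $L^2(\Zz(\Rr),\nu;\ell^2)$ for a quasi-invariant measure $\nu$, and $U$ is the Koopman representation twisted by a unitary cocycle. Applying the Gaussian construction \cite[Appendix~E]{kechris} to this cocycle gives a nonsingular extension $\Xi_1$ of $\Zz(\Rr)$ whose Koopman representation contains $(\pi,U)$. The Maharam extension $\Xi=\Xi_1\times\mathbb R$ has a $\sigma$-finite invariant measure $\mu$. Its Koopman representation is equivalent to that of $\Xi_1$ combined with translation of $L^2(\mathbb R,dt)$ by the logarithm of the Radon--Nikodym cocycle. So the vector states of $\xi\otimes(2k)^{-1/2}1_{[-k,k]}$ converge to that of $\xi$.

We may therefore assume that $\xi$ is a simple function in $L^2(\Xi,\mu)$, that $(U_wf)(y)=f(yw)$ for a measure-preserving right action, and that $\pi$ comes from a map $y\mapsto\omega(y)$ with $\omega(yw)=w^{-1}\omega(y)$. Mark $y$ if $e\in\omega(y)$. Join $y$ to $y\sigma$ if the edge from $e$ to $\sigma$ lies in the hull of $\omega(y)$. Then $\Xi$ is a marked $\Rr$-graph, and the $u_w$ are given by \eqref{eq:uw}. Choose $r$ greater than the lengths of the words in $\Rr$ and the total length of each monomial in $a^*a$. Discard the vertices at distance more than $r$ from the support of $\xi$. This makes $\mu$ finite and does not change $\langle a^*a\xi,\xi\rangle$.

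The {\em pattern\/} of $y$ is the list of reduced words of length at most $r$ which can be read from $y$, together with the mark and the value of $\xi$ at each endpoint. Patterns partition $\Xi$ into finitely many classes, and $\langle a^*a\xi,\xi\rangle$ is the integral of a function of the pattern. For a large integer $k$, take $\lfloor k\mu(E)\rfloor$ new vertices for each class $E$, with the mark and value prescribed by $E$. For each generator $\sigma$ and classes $E,E'$, draw
\[
\lfloor k\,\mu\{y\in E:\text{$y$ has a $\sigma$-edge which ends in $E'$}\}\rfloor
\]
edges labelled $\sigma$ from $E$-vertices to $E'$-vertices. Since $\mu$ is invariant, we can do this so that no vertex emits or receives two $\sigma$-edges.

By induction on length, a reduced word of length at most $r$ which can be read from a new vertex occurs in its prescribed pattern, with the correct data at the endpoint. So we have a finite $\Rr$-graph. The number of vertices which lack a prescribed edge is bounded independently of $k$, and hence so is the number with the wrong pattern. The vector states of these graphs at $a^*a$ therefore converge to $\langle a^*a\xi,\xi\rangle$. Finally, the norm on a finite graph is attained on a component.
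\end{proof}

\begin{lemma}\label{lem:lll}
Suppose $\Rr$ is finite, has no words of length less than $3$, and has at most $3^\ell$ words of each length $\ell$. Then there is a finite connected $3$-regular $\Rr$-graph.
\end{lemma}

\begin{proof}
Take a finite connected $3$-regular graph whose girth exceeds the lengths of the words in $\Rr$, and label its edges independently and uniformly by the $1024$ letters. The bad events are that a non-backtracking oriented path reads a word of $\Rr$ or a word $\sigma\sigma^{-1}$. For a path of length $\ell$ the probability is at most $32^{-\ell}$, and we give the event weight $16^{-\ell}$. An edge lies on at most $4^\ell$ oriented paths of length $\ell$. So the product of $1-\text{weight}$ over the events involving that edge is at least $1-\sum_{\ell\ge2}4^{-\ell}\ge\frac12$. Since $32^{-\ell}=16^{-\ell}2^{-\ell}$, the Lov\'asz local lemma \cite[Lemma~5.1.1]{as} applies.
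\end{proof}

\subsection*{Right-angled Coxeter groups}
We next show how to make the fundamental group of a finite graph finite while keeping most legal words distinct. The aim resembles that of the weak separation theorem of Agol, Groves and Manning \cite[Appendix]{agol}, but our argument uses no hyperbolicity.

Let $W$ be a finitely generated right-angled Coxeter group. Its Cayley graph is the $1$-skeleton of a CAT(0) cube complex $\Dd$, with base vertex $o=1$. The edge $\{x,xs\}$ and its hyperplane have {\em type\/} $s$. We use the following standard facts \cite{davis,haglund}.
\begin{itemize}
\item A path is geodesic if and only if it crosses no hyperplane twice. Equivalently, between any two equal terms in its sequence of types there is a term which does not commute with them.
\item Two hyperplanes cross if and only if all four intersections of their halfspaces contain vertices. Their types then commute.
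\item If $h$ is dual to $\{x,xs\}$, the vertices adjacent to $h$ form the coset $xW_s$, where $W_s$ is generated by the generators which commute with $s$. A path in $xW_s$ crosses only $h$ and hyperplanes which cross $h$.
\item A hyperplane meets the convex hull of a set of vertices only if it separates two of them. The hull of a finite set is finite.
\end{itemize}

We also use the canonical completion of Haglund and Wise \cite{hw}, in Shepherd's formulation \cite{shepherd}. Give each hyperplane a {\em label\/} which determines its type, and let $B$ be a convex subcomplex. A walker follows a path in $\Dd$, and an {\em imitator\/} starts at a vertex of $B$. When the walker crosses an edge, the imitator crosses the adjacent edge of $B$ with the same label if there is one, and otherwise stays put.

By convexity, a square with two adjacent sides in $B$ lies in $B$. Hence crossing an edge does not change whether the imitator can cross an edge with a given label of different, commuting type. So the moves associated with the two directions of a square commute. It follows that the resulting permutation $\tau(x,y)$ of the vertices of $B$ depends only on the endpoints $x,y$ of the walk. It also follows that, once the starting positions are fixed, whether the imitator moves depends only on the hyperplane which the walker is crossing. If $x,y\in B$, then $\tau(x,y)$ carries $x$ to $y$.

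\begin{definition}
Let $Q$ be a finite group which acts on $W$ by permuting the generators, so that $\Gg=W\rtimes Q$ acts on $\Dd$. Let $\rho:\FF\to\Gg$ be a homomorphism such that $\rho(\sigma)o$ is adjacent to $o$ for every letter $\sigma$. Each word then traces a path from $o$; let $h_1,h_2,\dots$ be the hyperplanes it crosses. We say that $\rho$ {\em realizes\/} $\Rr$ if there is $L$ such that

\textup{(a)} the path of every $\Rr$-legal word is geodesic;

\textup{(b)} on such a path, $h_i$ and $h_j$ do not cross when $|i-j|\ge L$; and

\textup{(c)} distinct $\Rr$-legal words have distinct endpoints.
\end{definition}

To realize $\emptyset$, let $W$ be the free product of groups $\{1,s_\sigma\}$ indexed by the letters. Let $Q=\{1,\iota\}$ act by $\iota(s_\sigma)=s_{\sigma^{-1}}$, and put $\rho(\sigma)=s_\sigma\iota$.

\begin{lemma}\label{lem:step}
Suppose $\rho:\FF\to\Gg$ realizes $\Rr$. Let $\Theta$ be a finite connected $\Rr$-graph with a base vertex and fundamental group $H\le\FF$. Then $\rho(H)$ is closed in the profinite topology of $\Gg$. Moreover, for each normal subgroup $K_0$ of finite index in $\Gg$ and each sufficiently large $\ell$, there are

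\textup{(i)} a set $\Rr'$, obtained by adding to $\Rr$ at most $3^\ell$ words of length $\ell$;

\textup{(ii)} a normal subgroup $K\subseteq K_0\cap W$ of finite index in $\Gg$; and

\textup{(iii)} a homomorphism $\theta:\Gg\to W'\rtimes(\Gg/K)$ lifting the quotient map,

\noindent such that $\theta\circ\rho$ realizes $\Rr'$ and $\theta(\rho(H))$ is finite.
\end{lemma}

\begin{proof}
{\em The convex hull.} Let $T\subseteq\FF$ be the tree of reduced words which can be read from the base vertex. By (a), $x\mapsto\rho(x)o$ embeds $T$ isometrically in $\Dd$. Let $C$ be its convex hull. Let $v$ be a vertex of $C$, and let $t$ be a vertex of $T$ nearest to $v$. A hyperplane $h$ which separates $t$ from $v$ is dual to an edge of $T$. Let $h_1,\dots,h_m=h$ be the hyperplanes on the path in $T$ from $t$ through that edge. By the choice of $t$, $h_1$ does not separate $t$ from $v$. So $v$ and three vertices of this path lie in the four quadrants of $h_1$ and $h$. Thus $h_1$ crosses $h$, and $m\le L$ by (b). Hence $d(t,v)\le3\cdot2^L$.

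It follows that $\rho(H)$ acts cocompactly on $C$, and that balls of radius $\ell$ in $C$ have $O(2^\ell)$ vertices. A subgroup of $W$ which acts cocompactly on a convex subcomplex is separable \cite{haglund}. Hence $\rho(H)\cap W$, and therefore $\rho(H)$, is closed.

{\em The new words.} Label hyperplanes by their types. Let $C'$ be a $\Gg$-translate of $C$ and $x$ a vertex of $C'$. Start the walker at $o$ and an imitator in $C'$ at $x$. Call the set of hyperplanes at which the imitator moves a {\em colour}. It depends only on the $W$-orbit of $(C',x)$, so there are finitely many colours, and $\Gg$ permutes them. The colour of $(C,o)$ contains every hyperplane which meets $C$. So the hyperplanes which meet any one translate of $C$ have a common colour.

Add to $\Rr$ the $\Rr$-legal words of length $\ell$ whose hyperplanes all have a common colour. This set of words is closed under inversion. The path of such a word has the same types as a path in a translate of $C$, so there are $O(2^\ell)$ possible endpoints. By (c), we have added at most $3^\ell$ words when $\ell$ is large.

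{\em The subgroup $K$.} Put $R=\ell+2L$, and let $B$ be the convex hull of the ball of radius $4R$ about $o$. Now label each hyperplane by its type together with the set of its colours, and consider imitators in $B$. The elements $k\in W$ which fix every colour form a subgroup of finite index. They preserve labels, so $k\mapsto\tau(o,ko)$ is a homomorphism of this subgroup into a finite group. Let $K$ be a normal subgroup of finite index in $\Gg$ contained in its kernel and in $K_0$. Then $\tau(x,ky)=\tau(x,y)$ for $k\in K$. Consequently,
\begin{equation}\label{eq:imitate}
\text{if $x,y\in B$ and $k\in K$, a walk from $x$ to $ky$ takes the imitator from $x$ to $y$.}
\end{equation}

Let $W'$ be the right-angled Coxeter group generated by the $K$-orbits $[h]$ of hyperplanes. Two generators are declared to commute if they have representatives which cross, or which meet a common translate of $C$. We make two claims.

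(A) {\em Distinct hyperplanes dual to edges in a ball of radius $4R$ have distinct $K$-orbits.} Since $K$ is normal, we may assume that the ball is centered at $o$. Let $h$ and $h'$ be dual to edges at $x$ and $y$ in the ball, and suppose $h=kh'$ has type $s$. There is a walk from $x$ to $ky$ inside $xW_s$, and its imitator stays in $xW_s$. So $y\in xW_s$ by \eqref{eq:imitate}, and $h=h'$.

(B) {\em On the path of an $\Rr'$-legal word, $[h_i]$ and $[h_j]$ do not commute when $R\le j-i\le2R$.} By (A) they are distinct. We may assume that $i=1$ and that the path runs from $x=o$ to a vertex $y$ adjacent to $h_j$. Suppose $h_1$ and $kh_j$ cross or meet a common translate of $C$. Then there is a walk from $x$ to $ky$ in three parts. The first stays adjacent to $h_1$, the second is empty or lies in that translate, and the third stays adjacent to $kh_j$. The hyperplanes of the second part have a common colour. Since the word is $\Rr'$-legal, some $h_m$ with $L<m\le L+\ell$ does not have this colour. By (b), $h_m$ crosses neither $h_1$ nor $h_j$.

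By \eqref{eq:imitate} the imitator goes from $x$ to $y$, so it crosses $h_m$. But it stays adjacent to $h_1$ during the first part and adjacent to $h_j$ during the third, and during the second it crosses only hyperplanes of the given colour. This contradiction proves (B).

{\em The homomorphism.} The group $\Gg/K$ acts on $W'$ by permuting the generators. If a path from $o$ to $go$ crosses $h_1,\dots,h_m$, put
\[
\theta(g)=([h_1]\cdots[h_m],\,gK).
\]
This does not depend on the path, because $\Dd$ is simply connected and crossing hyperplanes give commuting involutions. Concatenating paths shows that $\theta$ is a homomorphism. For $g\in\rho(H)\cap K$ we can take the path in $C$, and then $\theta(g)$ lies in a fixed subgroup generated by finitely many commuting involutions. So $\theta(\rho(H))$ is finite.

Let $\Dd'$ be the cube complex of $W'$. The path of an $\Rr'$-legal word in $\Dd'$ has types $[h_1],[h_2],\dots$. If $[h_i]=[h_j]$ with $i<j$, then $j-i>2R$ by (A), and $[h_{i+R}]$ does not commute with $[h_i]$ by (B). This gives (a). If $j-i\ge R$, we can get from $i$ to $j$ in steps of sizes between $R$ and $2R$. By (B) the corresponding halfspaces of $\Dd'$ are nested. This gives (b), with $R$ in place of $L$.

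For (c), suppose $\Rr'$-legal words $w$ and $\tilde w$ have the same endpoint in $\Dd'$. Their paths cross the same hyperplanes of $\Dd'$, say the $i$th for $w$ is the $\pi(i)$th for $\tilde w$. Only crossing hyperplanes can change order, so $|\pi(i)-i|<R$. Back in $\Dd$ we have $[h_i]=[\tilde h_{\pi(i)}]$, and we show by induction that $h_i=\tilde h_{\pi(i)}$. Let $x$ be the vertex reached by $w$ after $i-1$ steps, and let $y$ be the vertex reached by $\tilde w$ after $\max(0,i-1-R)$ steps. By induction, the hyperplanes separating $o$ from $y$ are among $h_1,\dots,h_{i-1}$, so $d(x,y)\le R$. Hence $h_i$ and $\tilde h_{\pi(i)}$ are dual to edges within $4R$ of $x$, and they are equal by (A). Thus $w$ and $\tilde w$ have the same endpoint in $\Dd$, and $w=\tilde w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:group}]
List the polynomials with coefficients in $\mathbb Q+i\mathbb Q$ as $a_1,a_3,a_5,\dots$, so that each occurs infinitely often. Start with a realization $\rho_1$ of $\Rr_1=\emptyset$. Suppose we have a realization $\rho_n:\FF\to\Gg_n=W_n\rtimes Q_n$ of $\Rr_n$. If $n$ is odd, use Lemma~\ref{lem:models} to choose a finite connected marked $\Rr_n$-graph $\Theta_n$ on which $a_n$ has norm at least $\norm{a_n}_{\Rr_n}-1/n$. If $n$ is even, let $\Theta_n$ be given by Lemma~\ref{lem:lll}, with all vertices marked. Let $H_n$ and $T_n$ be the fundamental group and the tree of $\Theta_n$.

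The group $\Gg_n$ is residually finite, $\rho_n(H_n)$ is closed, and $H_n\backslash T_n$ is finite. So we can choose $K_0$ such that, for $g\in\FF$ and $x,y\in T_n$,
\begin{align}
|g|\le2n,\quad\rho_n(g)\in K_0&\ \Longrightarrow\ \rho_n(g)=1,\label{eq:ball}\\
|g|\le n,\quad\rho_n(xgy^{-1})\in K_0&\ \Longrightarrow\ \rho_n(xgy^{-1})\in\rho_n(H_n).\label{eq:separate}
\end{align}
Apply Lemma~\ref{lem:step}, with $\ell$ greater than $n+2$ and than all earlier lengths, to obtain $\Rr_{n+1}$ and $\rho_{n+1}$.

Put $\Rr=\bigcup\Rr_n$. The maps $\FF\to Q_n$ form an inverse system; let $N$ be the intersection of their kernels. Each of these maps factors through every $\rho_n$, so $\ker\rho_n\subseteq N$. Hence $H_n$ has finite image in $\FF/N$. Put $\Gamma=\FF/[N,N]$, which is torsion-free by a theorem of Higman \cite{higman}. Let $\Gamma_n$ and $Y_n$ be the images of $H_n$ and $T_n$. Then $\Gamma_n$ is virtually abelian, and (1) holds.

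Suppose $x,y\in T_n$, $|g|\le n$, and $xg=y$ in $\FF/N$. By \eqref{eq:separate}, $\rho_n(xg)=\rho_n(hy)$ for some $h\in H_n$. The reduced word $w=x^{-1}hy$ can be read in $T_n$ from $x$, and $\rho_n(w)=\rho_n(g)$. By (a), $|w|\le|g|$. Taking $g=e$ shows that $x=hy$. So the images of $T_n$ in the Cayley graphs of $\FF/N$ and $\Gamma$ are regular coverings of $\Theta_n$. Their girth exceeds $2n$, by (a) and \eqref{eq:ball}. The words of $\Rr\setminus\Rr_n$ are longer than $n$, so (2) follows.

Now suppose in addition that $xg=y$ in $\Gamma$. Two words agree in $\Gamma$ exactly when their paths in the Cayley graph of $\FF/N$ define the same $1$-chain. The difference of the chains traced by $g$ and by $w$ from $x$ is a cycle supported on at most $2n$ edges. It equals the difference of the chains of $y$ and $xw$, so it is supported in the image of $T_n$. By the girth bound it vanishes, and $w=g$ in $\Gamma$. As $w$ is $\Rr$-legal, this gives the existence statement in (3). Uniqueness follows from (c) and \eqref{eq:ball}.

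Let $M_n$ be the preimage in $Y_n$ of the marked set of $\Theta_n$. The deck group $\Gamma_n$ is amenable. Lifting a vector and cutting it off along a F{\o}lner sequence therefore shows that $\norm a_{Y_n,M_n}$ is at least the norm of $a$ on $\Theta_n$. Since $\norm a_\Rr\le\norm a_{\Rr_n}$, we obtain (4).
\end{proof}

\section{An amenable quasi-lattice ordered group}\label{sec:example}

Recall that $(G,P)$ is {\em amenable\/} if $C^*(G,P)\to C^*_\lambda(P)$ is injective \cite{nica,lacarae}.

\begin{theorem}\label{thm:example}
There is a countable amenable quasi-lattice ordered group $(G,P)$ for which $C^*(G,P)$ is not nuclear. Consequently there is a compactly aligned product system $X$ over $P$, with essential fibers, for which \eqref{eq:fowler} does not imply that $L^\psi\times\psi$ is faithful.
\end{theorem}

The second assertion follows from the first and Corollary~\ref{cor:qlo}. For the first, we keep the notation of Proposition~\ref{prop:group} and identify $Y_n$ with its vertex set. Let $\Ss$ be the family of nonempty finite subsets of left translates of the $Y_n$. Let $\Omega_0$ be the compact space of subsets $\omega\ni e$ of $\Gamma$ all of whose nonempty finite subsets lie in $\Ss$. Then $\Gamma$ acts partially on $\Omega_0$ by left translation, with $g\omega$ defined when $g^{-1}\in\omega$.

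We need the measurable form of Lemma~\ref{lem:intertwine}, which is standard.

\begin{lemma}\label{lem:borel}
Let a countable group $G$ act partially, with clopen domains, on a compact metrizable space. Let $(\pi,u)$ be a covariant representation whose spectral measure is carried by an invariant Borel set $E$. Suppose there is a sequence of Borel maps $m_i:E\to\Prob(G)$ such that $\norm{m_i(g\chi)-gm_i(\chi)}_1\to0$ whenever $\chi\in E$ and $g\chi$ is defined. Then $\pi\times u$ factors through the reduced crossed product.
\end{lemma}

\begin{proof}
Put $T_i\eta=\sum_h\pi(m_i(\cdot)(h)^{1/2})\eta\otimes\delta_h$. Then $T_i^*(\pi(f)u_g\otimes\lambda_g)T_i=\pi(\phi_if)u_g$, where
\[
\phi_i(g\chi)=\sum_h\bigl(m_i(g\chi)(gh)\,m_i(\chi)(h)\bigr)^{1/2}.
\]
These functions converge boundedly to $1$, so the operators converge strongly to $\pi(f)u_g$. Now apply Lemma~\ref{lem:fell}.
\end{proof}

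\begin{prop}\label{prop:wc}
The full and reduced crossed products of $C(\Omega_0)$ by $\Gamma$ coincide.
\end{prop}

\begin{proof}
Let $E_n$ be the set of $\omega$ which lie in a translate of $Y_n$ but in no translate of an earlier $Y_k$. Let $E_\infty$ be the complement of $\bigcup E_n$. These are invariant Borel sets, so it suffices to consider a representation $(\pi,u)$ carried by one of them.

For $\omega\in E_n$, the set of cosets $g\Gamma_n$ with $\omega\subseteq gY_n$ is nonempty, depends equivariantly on $\omega$, and is finite by Proposition~\ref{prop:group}(1). Fix coset representatives and asymptotically invariant probability measures $\mu_i$ on $\Gamma_n$. Let $m_i(\omega)$ be the average of the measures $g\mu_i$ over the representatives $g$ of these cosets. Then Lemma~\ref{lem:borel} applies.

Let $\omega\in E_\infty$. Only finitely many translates of each $Y_n$ contain $e$, so each finite subset of $\omega$ lies in translates of $Y_n$ for infinitely many $n$. By Proposition~\ref{prop:group}(3), $w(g)$ exists for each $g\in\omega$, and any finitely many of these words can be read from a common vertex of $Y_n$ for arbitrarily large $n$. By Proposition~\ref{prop:group}(2), the set $\tilde\omega=\{w(g):g\in\omega\}$ belongs to $\Zz(\Rr)$, and $w(g^{-1}h)=w(g)^{-1}w(h)$ for $g,h\in\omega$. So $\omega\mapsto\tilde\omega$ is a Borel embedding of the partial action of $\Gamma$ on $E_\infty$ into the partial action of $\FF$ on $\{\omega\in\Zz(\Rr):e\in\omega\}$. The full crossed product of the latter is the corner $q(C_0(\Zz(\Rr))\rtimes\FF)q$; see \cite[Chapter~28]{exel}.

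Suppose $(\pi,u)$ is carried by $E_\infty$. Let $b$ be a polynomial in the $u_g$, $g\in\Gamma$, with coefficients in $\mathbb Q+i\mathbb Q$; such elements are dense in the crossed product. Obtain $a$ from $b$ by replacing $u_g$ with $u_{w(g)}$, or with $0$ if $w(g)$ does not exist. The previous paragraph gives $\norm{\pi\times u(b)}\le\norm a_\Rr$. On the other hand, $\ell^2(M_n)$ carries a regular representation of the partial action, in which $(u_gf)(x)=f(xg)$ for $x,xg\in M_n$. By Proposition~\ref{prop:group}(3), $a$ and $b$ give the same operator on $\ell^2(M_n)$ for all large $n$. So Proposition~\ref{prop:group}(4) shows that $\norm a_\Rr$ is at most the reduced norm of $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
{\em The order.} Since $\Gamma$ is torsion-free, it acts freely on $\Ss$. The orbits $[S,T]$ of pairs in $\Ss\times\Ss$ are the arrows of a groupoid with object set $\Gamma\backslash\Ss$ and composition $[S,T][T,T']=[S,T']$. Let $G$ be its universal group. Each element of $G$ has a unique {\em normal form\/} as a product of nonidentity arrows in which no two consecutive arrows are composable \cite{higgins}.

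Call $[S,T]$ {\em positive\/} if $S\subsetneq T$, and let $P$ consist of the elements whose normal forms contain only positive arrows. Then $P$ is a submonoid and $P\cap P^{-1}=\{e\}$. We embed $\Gamma$ in $G$ by $g\mapsto[\{e\},\{g\}]$. Put $c(T)=[\{e\},T]$, so that $gc(T)=c(gT)$ for $g\in\Gamma$.

Suppose $x=pq^{-1}$ with $p,q\in P$, and cancel the common final arrows in the normal forms of $p$ and $q$. Either what remains is the normal form of $x$, or the last remaining arrows are $[S,T]$ and $[S',T]$, and merging them into $[S,S']$ gives the normal form. Let $p_0$ be the longest positive initial segment of the normal form of $x$. If the next arrow is $[S,S']$ with $S$ and $S'$ incomparable, put $x_+=p_0[S,S\cup S']$; note that $S\cup S'\subseteq T$. Otherwise put $x_+=p_0$. In each case $x\le x_+\le p$, and $x_+$ depends only on $x$. Hence $P\cap xP=x_+P$. By induction, every set $P\cap x_1P\cap\dots\cap x_kP$ is empty or of the form $pP$. So $(G,P)$ is quasi-lattice ordered.

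{\em The spectrum.} The spectrum $\Omega$ of $B_P$ is the space of hereditary directed subsets of $G$ which contain $e$. The algebras $C^*(G,P)$ and $C^*_\lambda(P)$ are the full and reduced crossed products for the partial action of $G$ on $\Omega$ by translation \cite{elq}. For $\omega\in\Omega_0$ put
\[
j(\omega)=\{x\in G:x\le c(T)\text{ for some finite $T$ with }e\in T\subseteq\omega\}.
\]
The elements of $j(\omega)\cap P$ are exactly these $c(T)$, and $j(\omega)\cap\Gamma=\omega$. So $j$ is a $\Gamma$-equivariant continuous embedding of $\Omega_0$ in $\Omega$.

Let $a_1\cdots a_m$ be a normal form in $P$. The elements above it are those whose normal form begins with $a_1\cdots a_{m-1}a_m'$, where $a_m\le a_m'$. Considering whether the normal forms in $\chi\cap P$ have bounded length, we see that each $\chi\in\Omega$ is of exactly one of three kinds:

(i) it is generated by one element $p\in P$;

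(ii) it is generated by the initial segments of an infinite normal form $a_1a_2\cdots$;

(iii) it is $p\,c(S)^{-1}j(\omega)$, with $p\in P$, $e\in S\subseteq\omega$, and $\omega$ infinite.

\noindent Each kind forms an invariant Borel set.

{\em Amenability.} It suffices to show that a covariant representation $(\pi,u)$ carried by one of these three sets factors through the reduced crossed product. In case (i) apply Lemma~\ref{lem:borel} with $m_i(\chi)=\delta_p$. In case (ii) apply it with $m_i(\chi)=\frac1i\sum_{k\le i}\delta_{a_1\cdots a_k}$. Multiplying by a positive arrow either changes $a_1$ or inserts one arrow in front, so the defect for that arrow is at most $2/i$.

For case (iii), we first show that if $xj(\omega')=j(\omega)$ with $\omega'$ infinite, then $x\in\Gamma$. For every sufficiently large finite $T'\subseteq\omega'$, the element $xc(T')$ lies in $j(\omega)\cap P$. So $x=c(T)c(T')^{-1}$ for some $T$. If $T$ and $T'$ lie in different orbits, the normal form of $x$ ends in $c(T')^{-1}$, which determines $|T'|$. Hence $T=gT'$ for some choice of $T'$, and $x=g$.

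Let $\Hh_0$ be the spectral subspace of $\{j(\omega):\omega\text{ infinite}\}$. It is cyclic for $\pi\times u$, and it carries a covariant representation $\pi_0$ of $(\Omega_0,\Gamma)$. By the previous paragraph, for $\xi\in\Hh_0$ and a finite sum $b=\sum f_xu_x$,
\[
\langle\pi\times u(b)\xi,\xi\rangle=\langle\pi_0(b_0)\xi,\xi\rangle,\qquad\text{where } b_0=\sum_{g\in\Gamma}(f_g\circ j)u_g.
\]
The regular representation of $b_0$ on $\ell^2(\omega)$ is a compression of that of $b$ on $\ell^2(j(\omega))$. By Proposition~\ref{prop:wc}, these vector functionals are therefore continuous for the reduced norm. Since $\Hh_0$ is cyclic, $\pi\times u$ factors through $C^*_\lambda(P)$.

{\em Non-nuclearity.} We adapt the argument of \cite{willett2}. Suppose $C^*(G,P)$ is nuclear. By Lemma~\ref{lem:means} there are a finite set $E\subseteq G$ and a map $m:\Omega\to\Prob(E)$ such that $\norm{m(s\chi)-sm(\chi)}_1\le\frac14$ for all $\chi$ and all $s=c(\{e,\sigma\})$, where $\sigma$ is a letter and $\{e,\sigma\}\in\Ss$. Fix an even $n>|E|$, and for $x\in Y_n$ put $\mu_x=x\,m(j(x^{-1}Y_n))$. Since $\sigma=c(\{e,\sigma\})c(\{e,\sigma^{-1}\})^{-1}$, we have $\norm{\mu_x-\mu_y}_1\le\frac12$ for adjacent $x$ and $y$. Also $\mu_{hx}=h\mu_x$ for $h\in\Gamma_n$.

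For $z\in G$, the function $x\mapsto\mu_x(z)$ is supported on at most $|E|$ vertices. In the $3$-regular graph $Y_n$, any set of $k\le|E|$ vertices spans a forest, and so has at least $k$ boundary edges. Applying this to the level sets gives
\[
\sum_{x\in Y_n}\mu_x(z)\le\sum_{\text{edges }\{x,y\}}|\mu_x(z)-\mu_y(z)|.
\]
Sum over a set of representatives $z$ for $\Gamma_n\backslash G$. The group $\Gamma_n$ acts freely on $Y_n$, and the quotient has $v$ vertices and $3v/2$ edges for some $v\ge1$. We obtain $v\le\frac{3v}2\cdot\frac12$, which is absurd.
\end{proof}

\end{document}
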